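\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\L{{\mathcal L}}
\def\G{{\mathcal G}}
\def\ve{{\varepsilon}}
\def\one{{\mathbf 1}}

\title{Minimal speed and fast decay of monostable traveling waves for one-dimensional L\'evy generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study traveling waves of monostable reaction--diffusion equations driven by a centered L\'evy process. Under an integrability condition, we show that a wave moving faster than the linear speed has minimal speed if and only if its tail is comparable to a first passage functional of the drifted process. For degenerate reactions this functional is the ruin probability. For the fractional Laplacian with reaction $u^p(1-u)$ and $p>2s/(2s-1)$, it follows that the minimal wave decays like $x^{1-2s}$, which answers a question of Fuentealba and Quaas. We also find the tail constant of every wave when $p=2s/(2s-1)$, and prove uniqueness at every speed.
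\end{abstract}

\section{Introduction}

Consider the equation
\[
\partial_t u=\L u+f(u),\qquad x\in\R,\ t>0,
\]
where $\L$ generates a real L\'evy process $X$ with mean zero, and $f$ vanishes at $0$ and $1$ and is positive in between. A \emph{traveling wave} with speed $c$ is a continuous nonincreasing solution, in the sense of distributions, of
\begin{equation}\label{tw}
\L U+cU'+f(U)=0,\qquad U(-\infty)=1,\quad U(+\infty)=0 .
\end{equation}
We call it \emph{minimal} if no wave has a smaller speed.

When $\L$ is the Laplacian, the minimal wave can be recognized from its tail. If $f'(0)>0$ and the minimal speed exceeds $2\sqrt{f'(0)}$, this wave decays at the larger of the two exponential rates allowed by the linearized equation, and the other waves decay at the smaller one \cite{AW}. If $f(u)\sim u^p$ with $p>1$, it decays exponentially and the others decay like $x^{-1/(p-1)}$. Wu, Xiao and Zhou \cite{WXZ} extended the first statement to convolution operators with compactly supported kernel, and expect the second to extend as well. For degenerate reactions and light-tailed kernels, exponential decay is known to single out the minimal wave \cite{ZLW}. Lattice equations are treated in \cite{CFG}.

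Less is known when the jumps have heavy tails. Take $\L=-(-\Delta)^s$ and $f(u)=u^p(1-u)$. Gui and Huan \cite{GH} proved that waves exist exactly when $s>1/2$ and $p\ge p_s:=2s/(2s-1)$. Alfaro and Coville \cite{AC} found the corresponding threshold for convolution operators. Fuentealba and Quaas \cite{FQ} showed that the speeds form a half-line $[c^*,\infty)$. They also showed that, for $p>p_s$, a wave with the fast decay $O(x^{1-2s})$ must be minimal and is then unique. Barrios, Pichucho and Quaas \cite{BPQ} obtained these results for $\L=\Delta-(-\Delta)^s$ and computed the tails of the slow waves. For $p=p_s$ they proved that $x^{2s-1}U(x)$ converges to one of the two roots of an explicit equation.

Three questions are left open in these works. The first is whether the minimal wave is fast when $p>p_s$, or equivalently whether a fast wave exists at all (\cite[Remark 5.4(a)]{FQ}, \cite[Section 9]{BPQ}). The second is which root appears when $p=p_s$ \cite[Theorem 1.6(b)]{BPQ}. The third is the uniqueness of the slow waves, and of the waves for $p=p_s$ \cite[Section 9]{BPQ}. We answer all three.

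The answer to the first does not depend on the form of the jump measure. Put $r=f'(0)$ and
\[
\psi_c(x)=\E\big[e^{r\tau};\,\tau<\infty\big],\qquad \tau=\inf\{t\ge0\colon x+X_t+ct\le0\}.
\]
Let $\Lambda(\theta)=\log\E e^{-\theta X_1}\in[0,\infty]$. The \emph{linear speed} is $c_0=\inf_{\theta>0}(\Lambda(\theta)+r)/\theta$ if $r>0$, and $c_0=0$ if $r=0$. For $c>c_0$, let $\lambda=\lambda(c)$ be the smallest nonnegative root of $\Lambda(\lambda)-c\lambda+r=0$. We measure the nonlinearity of $f$ by
\[
g(u)=\sup_{0<v\le u\wedge1}\max\{f'(v)-r,\ r-f(v)/v\},\qquad g(0)=0 .
\]

\begin{theorem}\label{main}
Assume {\bf (A)} and {\bf (H)} of Section \ref{prelim}. For a wave $U$ with speed $c>c_0$, the following are equivalent:
\begin{enumerate}
\item $U$ is minimal.
\item $C^{-1}\psi_c\le U\le C\psi_c$ on $\R$ for some constant $C$.
\item $U(x)=o(e^{-\lambda x})$ as $x\to+\infty$, and $\int_0^\infty g(U(x))\,dx<\infty$.
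\end{enumerate}
In this case every wave with speed $c$ is a translate of $U$. If moreover $r=0$ and $\psi_c(x+1)\sim\psi_c(x)$, then $U(x)\sim\psi_c(x)$ as $x\to+\infty$.
\end{theorem}

Let $\Pi$ be the jump measure of $X$ and $I(x)=\int_x^\infty\Pi((-\infty,-y))\,dy$.

\begin{remark}\label{rem}
When $r=0$, every wave has $c>c_0$, and $\psi_c$ is the ruin probability. Condition {\bf (H)} then holds if $f'(u)\le Cu^{p-1}$ and $\int_1^\infty I^{p-1}<\infty$ for some $p>1$. When $r>0$, it holds for all $f$ with H\"older derivative, and the equation for $\lambda$ need not have a second root.
\end{remark}

The next result does not require {\bf (H)}, and so includes the threshold exponent.

\begin{theorem}\label{power}
Assume {\bf (A)} and $f'(u)\sim apu^{p-1}$ as $u\to0$, with $a>0$ and $p>1$. Put $m=1/(p-1)$ and assume $x^mI(x)\to\ell\in[0,\infty)$. If $U$ is a wave with speed $c$, then
\[
\Phi_c(B)=cmB-aB^p-m\ell
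\]
has nonnegative roots $B_-\le B_+$, and
\[
\lim_{x\to+\infty}x^mU(x)=\begin{cases}B_-&\text{if $U$ is minimal,}\\ B_+&\text{otherwise.}\end{cases}
\]
Suppose in addition that $\Pi$ has a density $\pi$ with
\begin{equation}\label{dens}
\pi(-x)\sim\alpha\kappa x^{-1-\alpha}\quad(x\to+\infty),\qquad\kappa>0,\quad\alpha\ge m+1 .
\end{equation}
Then two waves with the same speed are translates of each other.
\end{theorem}

\begin{cor}\label{frac}
Let $\L=-(-\Delta)^s$ or $\L=\Delta-(-\Delta)^s$ with $1/2<s<1$, and define $K_s$ by $I(x)=K_sx^{1-2s}$. Let $f(u)=u^p(1-u)$ with $p\ge p_s$. For each $c\ge c^*$ there is exactly one wave $U_c$ up to translation. If $p>p_s$, then
\[
U_{c^*}(x)\sim\frac{K_s}{c^*}\,x^{1-2s},\qquad\qquad U_c(x)\sim\Big(\frac{c}{(p-1)x}\Big)^{1/(p-1)}\quad(c>c^*).
\]
If $p=p_s$, then $x^{2s-1}U_c(x)$ tends to the smallest positive root of $cB=(p-1)B^p+K_s$ when $c=c^*$, and to the largest when $c>c^*$.
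\end{cor}

The minimal wave is approached from below. At a speed with no wave, the equation with killing on a half-line has a nontrivial solution, which is automatically bounded by $\psi_c$. The main step is to bound the tails of these solutions uniformly as the speed increases to the minimal one, although the half-line may recede to infinity. We do not study nonmonotone solutions of \eqref{tw}, nor waves with $c=c_0$.

\section{Preliminaries}\label{prelim}

Let $\sigma$ be the Gaussian coefficient of $X$, so that
\[
\L\varphi(x)=\frac{\sigma^2}2\varphi''(x)+\int_\R\big(\varphi(x+y)-\varphi(x)-y\varphi'(x)\big)\,\Pi(dy).
\]
Condition {\bf (A)} is in force throughout. Condition {\bf (H)} is used only where stated.

\begin{itemize}
\item[\bf (A)] $\E|X_1|<\infty$ and $\E X_1=0$. Either $\sigma>0$ or $\Pi((-\infty,0))>0$. For no $c>0$ is $X_t+ct$ a compound Poisson process. The reaction satisfies $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$ and $f'(1)<0$.
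\item[\bf (H)] If $r>0$, then $\int_0^1g(u)\,du/u<\infty$. If $r=0$, then $\int_0^\infty g(C\psi_c(x))\,dx<\infty$ for all $C,c>0$.
\end{itemize}

The conditions on $X$ hold for every nonzero symmetric process with finite mean. The function $g$ is continuous and nondecreasing, and
\begin{equation}\label{g}
f(u)-f(v)\le(r+g(u))(u-v),\qquad f(u)\ge(r-g(u))u,\qquad 0\le v\le u\le1 .
\end{equation}

Under $\P_x$ we write $Y_t=x+X_t+ct$ and $\tau_R=\inf\{t\ge0\colon Y_t\le R\}$. We put $\L_c=\L+c\frac d{dx}$ and often abbreviate $\psi_c$ to $\psi$. For bounded continuous $w$ and $k$, the inequality $\L_cw+k\ge0$ holds in distributions if and only if
\[
w(Y_t)+\int_0^tk(Y_s)\,ds
\]
is a submartingale under every $\P_x$. One direction follows by mollifying and using Dynkin's formula. For the other, integrate the expectation against a test function and differentiate at $t=0$.

A \emph{subsolution} at speed $c$ is a continuous nonincreasing $W\colon\R\to[0,1]$ with $\L_cW+f(W)\ge0$. Supersolutions are defined by the reverse inequality. If $U$ is a wave, then $U(Y_t)$ is a bounded supermartingale and converges. This excludes $c=0$, for which $Y$ oscillates, and $c<0$, for which it would give $U\equiv1$. From now on $c>c_0$, so that $Y_t\to+\infty$.

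\subsection{Some estimates for killed L\'evy processes}

Fix $c_0<c_1\le c_2$. A constant is called \emph{uniform} if it can be chosen independently of $c\in[c_1,c_2]$.

\begin{lemma}\label{basic}
Let $c\in[c_1,c_2]$.
\begin{enumerate}
\item[(i)] There is a nonincreasing function $\bar\psi$, independent of $c$, with $\psi_c\le\bar\psi$ and $\bar\psi(x)=o(e^{-\lambda x})$. Under {\bf (H)}, $\int_0^\infty g(C\bar\psi)<\infty$ for all $C>0$.
\item[(ii)] $\psi$ is nonincreasing, $\psi(x+1)\ge\psi(1)\psi(x)$, and $\psi(1)$ has a uniform positive lower bound.
\item[(iii)] There is a uniform $G$ with $\E_x\int_0^\infty e^{rt}\one_{[y,y+1]}(Y_t)\,dt\le G$ for $x\in[y,y+1]$. If $r=0$ this holds for all $x,y$.
\item[(iv)] If $w$ is bounded and $w(x)=o(e^{-\lambda x})$, then $e^{rt}\E_x|w(Y_t)|\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=0$, then $\lambda=0$, (iv) is clear, and we take $\bar\psi=\psi_{c_1}$. Choose $t_0$ with $\P(X_t+c_1t>1\text{ for all }t\ge t_0)\ge1/2$. The strong Markov property gives (iii) with $G=2t_0$.

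If $r>0$, choose $\theta>0$ with $\Lambda(\theta)-c_1\theta+r<0$. Then $\lambda<\theta$, and $e^{rt-\theta Y_t}$ is a supermartingale whose mean decays exponentially, uniformly in $c$. This gives (i) with $\bar\psi(x)=e^{-\theta x}$, and also (iii). Under the Esscher transform defined by the martingale $e^{rt-\lambda(Y_t-x)}$, the process $Y$ has mean $c-\Lambda'(\lambda)$, which is positive by convexity. Hence
\[
e^{rt}\E_x|w(Y_t)|=e^{-\lambda x}\,\tilde\E_x\big[e^{\lambda Y_t}|w(Y_t)|\big]\to0 .
\]

In both cases $\psi\le1$, and $\psi(x+y)=\E_{x+y}[e^{r\tau_y}\psi(Y_{\tau_y});\tau_y<\infty]$ for $x,y\ge0$. So $\psi$ is nonincreasing, and then $\psi(x+y)\ge\psi(x)\psi(y)$. Finally, $\psi(1)$ is at least the probability that $X_t+c_2t$ ever enters $(-\infty,-1]$. This is positive by {\bf (A)}.
\end{proof}

The next lemma is a small perturbation estimate of Khas'minskii type; see \cite{CZ} for this method. For a nonincreasing $V\ge0$ on $[0,\infty)$ put $\|V\|=\sum_{j\ge0}V(j)$. Let
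\[
\G v(x)=\E_x\int_0^{\tau_0}e^{rt}v(Y_t)\,dt .
\]

\begin{lemma}\label{pert}
There is a uniform $K$ with the following properties.
\begin{enumerate}
\item[(i)] $\G(Vh)\le K\|V\|h$ for $h=\psi$ and for $h(x)=e^{-\lambda x}$.
\item[(ii)] Let $w,k$ be bounded and continuous, with $\L_cw+k\ge0$ and $w^+(x)=o(e^{-\lambda x})$. Suppose that $K\|V\|<1$ and that $k\le(r+V)w$ on $O=\{x>0\colon w(x)>0\}$. Then
\[
w\le\frac{\sup w^+}{1-K\|V\|}\,\psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_j$ be the entrance time of $Y$ into $[j,j+1]$. For both choices of $h$,
\[
h(x)\ge\E_x[e^{rS_j}h(Y_{S_j});S_j<\tau_0]\ge h(j+1)\,\E_x[e^{rS_j};S_j<\tau_0].
\]
So the time spent in $[j,j+1]$ contributes at most $GV(j)h(x)h(j)/h(j+1)$ to $\G(Vh)(x)$. The ratio $h(j)/h(j+1)$ is uniformly bounded, and (i) follows.

For (ii), start at $x\in O$ and stop the submartingale $e^{rt}w(Y_t)+\int_0^te^{rs}(k-rw)(Y_s)\,ds$ when $Y$ leaves $O$. Either this happens at time $\tau_0$, or $w(Y)\le0$ at that time. Letting $t\to\infty$ and using Lemma \ref{basic}(iv), we get
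\[
w^+\le(\sup w^+)\,\psi+\G(Vw^+).
\]
Now iterate and apply (i). Since $w^+\le Ce^{-\lambda x}$, the remainder after $n$ steps is at most $C(K\|V\|)^ne^{-\lambda x}$.
\end{proof}

The remaining two estimates concern the case $r=0$. We use Veraverbeke's theorem \cite{Ve}, in its version for L\'evy processes \cite{MZ}: if $I$ is regularly varying at infinity with negative index, then
\begin{equation}\label{ver}
\psi_c(x)\sim I(x)/c .
\end{equation}

\begin{lemma}\label{ruin}
Let $r=0$ and $\beta>0$. If $\int_1^\infty I^\beta<\infty$, then $\int_0^\infty\psi^\beta<\infty$. If $x^\beta I(x)\to\ell\in[0,\infty)$, then $x^\beta\psi(x)\to\ell/c$.
\end{lemma}

\begin{proof}
We have $\psi(1)<1$, since $\psi(1)^n\le\psi(n)\to0$. Put $Q(y)=\P_0(\tau_{-1}<\infty,\,Y_{\tau_{-1}}\le-y)$. For $y>3$, the compensation formula and Lemma \ref{basic}(iii) give
\[
Q(y)\le G\sum_{j\ge0}\Pi\big((-\infty,-(y-1+j)]\big)\le G\,I(y-2).
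\]
Restart $Y$ each time it falls at least one unit below its previous starting point. Suppose there are exactly $n$ such falls and $Y$ descends by $x>1$ in total. Then one fall has size at least $x/2n$. Hence
\[
\psi(x)\le\sum_{n\ge1}n\,\psi(1)^{n-1}Q(x/2n)\le C\sup_{n\ge1}\psi(1)^{n/2}Q(x/2n).
\]
For the first claim, raise the last bound to the power $\beta$, replace the supremum by a sum, and integrate. The second claim follows from the middle bound and dominated convergence if $\ell=0$, and from \eqref{ver} if $\ell>0$.
\end{proof}

\begin{lemma}\label{lln}
Let $r=0$, $\beta>0$ and $0<\ve<1/2$. Suppose that $k$ is nonincreasing on $[\ve x,\infty)$ and that $0\le k(y)\le Cy^{-1-\beta}$ there. Then, as $x\to\infty$,
\[
\frac1{c(1+\ve)}\int_{(1+\ve)x}^\infty k-o(x^{-\beta})\le\E_x\int_0^{\tau_{\ve x}}k(Y_t)\,dt\le\frac1{c(1-\ve)}\int_{(1-\ve)x}^\infty k+o(x^{-\beta}),
\]
uniformly in $c\in[c_1,c_2]$.
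\end{lemma}

\begin{proof}
Let $S=\inf\{t\colon|X_t|>\ve(x+c_1t)\}$. By the strong law of large numbers, $\P(S<\infty)\to0$ as $x\to\infty$. Before time $S$, the process $Y_t$ lies between $(1-\ve)(x+ct)$ and $(1+\ve)(x+ct)$, which gives the main terms. The contribution after $S$ is at most $\P(S<\infty)\,G\sum_{j\ge0}k(\ve x+j)=o(x^{-\beta})$.
\end{proof}

\subsection{Subsolutions and comparison}

Fix $q>\max|f'|$. Then $F(u)=u+f(u)/q$ is an increasing bijection of $[0,1]$ whose only fixed points are $0$ and $1$. Let $T$ be an independent exponential time with rate $q$, and put $Z=X_T+cT$. Since $Y$ is not compound Poisson, $Z$ has no atoms. Indeed, either each $X_t$ has no atoms \cite[Theorem 27.4]{Sato}, or $Y$ is a compound Poisson process plus a nonzero drift.

Evaluating the submartingale at time $T$ shows that a subsolution satisfies
\begin{equation}\label{res}
W(x)\le\E F(W(x+Z)).
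\end{equation}
Supersolutions satisfy the reverse inequality. Conversely, suppose that
\begin{equation}\label{form}
W(x)=\E H(x+Z),\qquad H\colon\R\to[0,1]\text{ nonincreasing},\qquad H\le F(W).
\end{equation}
Then $W$ is continuous, and $W(Y_t)+\int_0^tq(H-W)(Y_s)\,ds$ is a martingale. So $W$ is a subsolution, and it is a solution if $H=F(W)$.

\begin{lemma}\label{compact}
If $W_n$ satisfies \eqref{form} at speed $c_n$ and $c_n\to c>c_0$, then a subsequence converges pointwise to a function that satisfies \eqref{form} at speed $c$.
\end{lemma}

\begin{proof}
By Helly's theorem we may assume $H_n\to H$ pointwise. Almost surely $x+Z$ is a continuity point of $H$, and then $H_n(x+X_T+c_nT)\to H(x+Z)$. Now use dominated convergence.
\end{proof}

For $f(u)=ru(1-u)$, waves fail to exist exactly when a branching process killed at a barrier can survive; see \cite{Ha} for Brownian motion and \cite{GJ} for L\'evy processes. The following is an analytic counterpart for general $f$. Its proof follows the construction of semi-waves in \cite{DLZ}.

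\begin{prop}\label{half}
If there is no wave with speed $c$, then there is a function $W$ satisfying \eqref{form} with $W(-\infty)=1$ and $W\le\psi_c$.
\end{prop}

\begin{proof}
For $0<\ve<1/2$, iterate the monotone map that sends $W$ to $\E H(\cdot+Z)$, where $H=F(W)\one_{(-\infty,0)}+\ve\one_{[0,\infty)}$. Start from the constant $\ve$. The iterates increase to a continuous nonincreasing fixed point $W^\ve\ge\ve$, with $W^\ve(+\infty)=\ve$. Its limit at $-\infty$ is fixed by $F$ and so equals $1$.

As $\ve\downarrow0$, the functions $W^\ve$ decrease to a function $W$ that satisfies \eqref{form} with $H=F(W)\one_{(-\infty,0)}$. In particular $W(x)\le\P(x+Z<0)\le\psi_c(x)$. If $W\not\equiv0$, then $W(-\infty)=1$ and we are done.

If $W\equiv0$, choose $x_\ve$ with $W^\ve(x_\ve)=1/2$. Then $x_\ve\to-\infty$. A subsequential limit $U$ of $W^\ve(x_\ve+\cdot)$ satisfies $U=\E F(U(\cdot+Z))$ and $U(0)=1/2$. Its limits at $\pm\infty$ are fixed by $F$, so it is a wave, contrary to the hypothesis.
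\end{proof}

\begin{lemma}\label{strong}
If $W\le U$ are a subsolution and a supersolution at speed $c$, then either $W\equiv U$ or $W<U$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{res}, the closed set $\{W=U\}$ is stable under addition of points in the support of $Z$. This support contains points of both signs, so the closed semigroup that it generates is a group. That group is $\R$, because $Z$ has no atoms.
\end{proof}

In particular, waves take values in $(0,1)$. We next use the sliding method \cite{BN}, which was applied to fast waves in \cite{FQ}. Write $U_h=U(\cdot-h)$, and consider the inequality
\begin{equation}\label{steep}
\sup_{x\ge R}(W-U)(x)\le\tfrac12\sup_\R(W-U)^+ .
\end{equation}

\begin{lemma}\label{slide}
Let $W$ be a subsolution with $W(+\infty)=0$, and let $U$ be a supersolution with $U(-\infty)=1$, both at speed $c$. Suppose that for some $R>0$ and $h_0\in\R$, \eqref{steep} holds with $U_h$ in place of $U$ for all $h\ge h_0$. Then $W\le U_{h_0}$, or $W$ is a translate of $U$.
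\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $f$ decreases on $[1-\eta,1]$. We claim that, for $h\ge h_0$ and $A\ge0$,
\begin{equation}\label{loc}
W\le U_h\text{ on }[-A,R]\ \text{ and }\ U_h(-A)\ge1-\eta\quad\Longrightarrow\quad W\le U_h\text{ on }\R .
\end{equation}
Put $w=W-U_h$. On the set $\{x<-A\colon w(x)>0\}$ we have $f(W)\le f(U_h)$. So $w(Y_t)$ is a submartingale until $Y$ leaves this set, which it does almost surely. Therefore $\sup_\R w^+=\sup_{x\ge R}w^+(x)$, and \eqref{steep} forces $w^+\equiv0$.

By Lemma \ref{strong}, $W(0)<1$. Hence \eqref{loc} with $A=0$ gives $W\le U_h$ for large $h$. Let $h_*\ge h_0$ be the least $h\ge h_0$ with this property. Suppose that $h_*>h_0$ and $W\not\equiv U_{h_*}$. Then $W<U_{h_*}$ everywhere. Fix $A$ with $U_{h_0}(-A)\ge1-\eta$. By continuity, \eqref{loc} applies for $h$ slightly below $h_*$, a contradiction.
\end{proof}

Call a subsolution $W\not\equiv0$ with $W(+\infty)=0$ \emph{steep} if there is $R>0$ such that \eqref{steep} holds for every supersolution $U$ at the same speed.

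\begin{prop}\label{rigid}
If $W$ is a steep subsolution at speed $c$, then there is no wave with speed less than $c$, and every wave with speed $c$ is a translate of $W$.
\end{prop}

\begin{proof}
A wave $U$ with speed $c'\le c$ satisfies $\L_cU+f(U)=(c-c')U'\le0$. Since $W\not\equiv0$, the inequality $W\le U_{h_0}$ fails for some $h_0$. By Lemma \ref{slide}, $U$ is a translate of $W$. It is then also a subsolution at speed $c$, so $(c-c')U'=0$ and $c'=c$.
\end{proof}

\section{Minimal speed and decay of traveling waves}

By Proposition \ref{rigid}, it is enough to find a decay condition that implies steepness, and a subsolution at the minimal speed that satisfies it. We do this first under {\bf (H)} and then for power-like reactions. The uniqueness of the other waves needs a separate argument.

\subsection{Fast decay at the minimal speed}

Call a subsolution $W$ at speed $c$ \emph{fast} if $W(x)=o(e^{-\lambda x})$ and $\int_0^\infty g(W)<\infty$. In that case
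\[
J(z)=K\sum_{j\ge0}g(W(z+j))
\]
is finite and continuous, and tends to $0$ as $z\to+\infty$. Let $U$ be any supersolution, possibly $U\equiv0$. By \eqref{g}, Lemma \ref{pert}(ii) applies to $w=(W-U)(z+\cdot)$ with $V=g(W(z+\cdot))$. It gives
\begin{equation}\label{key}
(W-U)(x)\le\frac{\sup(W-U)^+}{1-J(z)}\,\psi(x-z)\qquad\text{whenever }J(z)<1 .
\end{equation}
Since $\psi(+\infty)=0$, every nonzero fast subsolution is steep.

The point $z$ in \eqref{key} seems to depend on the whole tail of $W$. The next result shows that it can be located from a single level of $W$.

\begin{prop}\label{uniform}
Assume {\bf (H)}. There is a uniform $\delta\in(0,1)$ such that every fast subsolution with $W(0)\le\delta$ satisfies $W\le2\psi$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(i) and dominated convergence, we can choose $\delta$ with
\[
K\sum_{j\ge0}g\big(\min\{\delta,2\bar\psi(j)\}\big)\le\tfrac14 .
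\]
Let $z\ge0$ and suppose $J(z)\le1/2$. By \eqref{key} with $U\equiv0$, and by monotonicity, $W(z+j)\le\min\{\delta,2\bar\psi(j)\}$ for all $j\ge0$. Hence $J(z)\le1/4$.

Thus $J$ takes no value in $(1/4,1/2]$ on $[0,\infty)$. It is continuous and tends to $0$, so $J(0)\le1/4$. Now apply \eqref{key} with $z=0$ and $U\equiv0$.
\end{proof}

\begin{prop}\label{fast}
Assume {\bf (H)}. For a wave $U$ with speed $c>c_0$, the following are equivalent:
\begin{enumerate}
\item $U$ is minimal.
\item $U$ is fast.
\end{enumerate}
\end{prop}

\begin{proof}
{\em 1) $\Longrightarrow$ 2).} Take $c_0<c_1<c=c_2$, and a sequence of speeds in $[c_1,c)$ tending to $c$. At each of them, Proposition \ref{half} gives a subsolution $W_n$, which is fast by Lemma \ref{basic}(i). Translate it so that $W_n(0)=\delta$. Proposition \ref{uniform} gives $W_n\le2\bar\psi$.

By Lemma \ref{compact}, a subsequence converges to a subsolution $W$ at speed $c$ with $W(0)=\delta$ and $W\le2\bar\psi$. This subsolution is fast, hence steep. By Proposition \ref{rigid}, $U$ is a translate of it.

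{\em 2) $\Longrightarrow$ 1).} A fast wave is steep, so Proposition \ref{rigid} applies.
\end{proof}

\subsection{Tails for power-like reactions}

In this subsection and the next, $f'(u)\sim apu^{p-1}$ and $x^mI(x)\to\ell$, as in Theorem \ref{power}. Note that $mp=m+1$, and that $x^m\psi_c(x)\to\ell/c$ by Lemma \ref{ruin}. By optional stopping, a subsolution with $W(+\infty)=0$ satisfies
\begin{equation}\label{upper}
W(x)\le\psi((1-\ve)x)+\E_x\int_0^{\tau_{\ve x}}f(W(Y_t))\,dt ,\qquad x>0 .
\end{equation}
For $\L=\Delta-(-\Delta)^s$, the next lemma is contained in \cite[Theorem 1.6]{BPQ}.

\begin{lemma}\label{limit}
If $U$ is a wave with speed $c$, then $B(x)=x^mU(x)$ converges to a root of $\Phi_c$.
\end{lemma}

\begin{proof}
Stopping at $\tau_{-R}$, with $R>0$, gives
\begin{equation}\label{lower}
U(x)\ge U(-R)\,\psi(x+R)+\E_x\int_0^{\tau_{\ve x}}f(U(Y_t))\,dt .
\end{equation}
The function $f(U)$ is eventually nonincreasing. For large $x$, the process $Y$ stays in $[x/2,3x]$ up to time $x/c$ with probability at least $1/2$. So $U(x)\ge\frac x{2c}f(U(3x))$, which gives $B(3x)\le CB(x)^{1/p}$. Hence $B$ is bounded on $[1,\infty)$.

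We may now apply Lemma \ref{lln} to $k=f(U)$ in \eqref{upper} and \eqref{lower}. Letting $x\to\infty$, and then $\ve\to0$ and $R\to\infty$, we obtain
\[
B(x)=\tilde B(x)+o(1),\qquad\tilde B(x):=\frac\ell c+\frac{x^m}c\int_x^\infty f(U).
\]
Differentiation gives
\[
cx\tilde B'(x)=m(c\tilde B(x)-\ell)-x^{m+1}f(U(x))=\Phi_c(\tilde B(x))+o(1).
\]
A level that is not a root of $\Phi_c$ can therefore be crossed in only one direction for large $x$. Since $\Phi_c$ is strictly concave, it has at most two roots, so the bounded function $\tilde B$ converges. The same equation shows that the limit is a root.
\end{proof}

\begin{lemma}\label{steep2}
Let $W\not\equiv0$ be a subsolution at speed $c$ with $\limsup_{x\to\infty}x^mW(x)\le b$, where $\Phi_c'(b)>0$. Then $W$ is steep.
\end{lemma}

\begin{proof}
Choose $\chi$ with $apb^{p-1}<\chi<cm$, and then $\ve\in(0,1/2)$ and $\vartheta$ with $\chi/(cm(1-\ve)^{m+1})<\vartheta<1$. Let $U$ be a supersolution, and put
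\[
w=W-U,\qquad M=\sup w^+,\qquad N=\sup_{y\ge1}y^mw^+(y)<\infty .
\]
For all large $y$, independently of $U$, we have $f(W(y))-f(U(y))\le\chi w(y)/y$ whenever $w(y)>0$. Stopping when $Y$ leaves $\{y>\ve x\colon w(y)>0\}$ gives, for large $x$,
\[
w(x)\le M\psi((1-\ve)x)+\chi N\,\E_x\int_0^{\tau_{\ve x}}Y_t^{-m-1}\,dt .
\]
By Lemma \ref{lln}, there are $R_1$ and $C$, independent of $U$, with $x^mw(x)\le CM+\vartheta N$ for $x\ge R_1$. For $1\le x\le R_1$ we have $x^mw(x)\le R_1^mM$. Thus $N\le C'M$, and \eqref{steep} holds for any $R\ge1$ with $R^m\ge2C'$.
\end{proof}

\begin{prop}\label{root}
Let $U$ be a wave with speed $c$, and suppose $B_-<B_+$. The following are equivalent:
\begin{enumerate}
\item $U$ is minimal.
\item $x^mU(x)\to B_-$.
\end{enumerate}
In this case $U$ is steep.
\end{prop}

\begin{proof}
{\em 1) $\Longrightarrow$ 2).} Fix $b\in(B_-,B_+)$ with $\Phi_c'(b)>0$. Choose $c_1\in(0,c)$ with $\Phi_{c_1}(b)>0$. In particular $b>\ell/c_1$. Take a sequence of speeds in $[c_1,c)$ tending to $c$, and let $W_n\le\psi_{c_1}$ be given by Proposition \ref{half}.

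Since $\limsup_{x\to\infty}x^mW_n(x)<b$, the function $x-(b/W_n(x))^{1/m}$ tends to $-\infty$ at both ends of $\R$. It therefore attains its maximum. Translate $W_n$ so that this maximum is $0$. Then
\[
W_n(y)\le by^{-m}\quad\text{for all }y>0,\qquad\text{with equality at some }x_n>0 .
\]
Suppose $x_n\to\infty$ along a subsequence. For large $n$ and $y\ge\ve x_n$ we have $f(W_n(y))\le(1+\ve)ab^py^{-m-1}$. So \eqref{upper} at $x=x_n$ and Lemma \ref{lln} give
\[
b\le\frac\ell{c_1(1-\ve)^m}+\frac{(1+\ve)ab^p}{c_1m(1-\ve)^{m+1}} .
\]
Letting $\ve\to0$ contradicts $\Phi_{c_1}(b)>0$.

Hence $(x_n)$ is bounded, and $W_n(0)\ge bx_n^{-m}$ is bounded away from $0$. Lemma \ref{compact} yields a nonzero subsolution $W$ at speed $c$ with $W(y)\le by^{-m}$. It is steep by Lemma \ref{steep2}, so $U$ is a translate of it. The limit in Lemma \ref{limit} is then at most $b$, and must be $B_-$.

{\em 2) $\Longrightarrow$ 1).} Since $\Phi_c'(B_-)>0$, the wave $U$ is steep by Lemma \ref{steep2}. Now apply Proposition \ref{rigid}.
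\end{proof}

\subsection{Uniqueness at every speed}

Assume also \eqref{dens}. We first need a version of Lemma \ref{lln} for integrands of variable sign.

Since $\Pi$ has a density and $Y$ is not compound Poisson, $Z$ has a density $\zeta$. The potential measure of $Y$ started at $0$ has density $\rho=q^{-1}\zeta*\sum_{n\ge0}\zeta^{*n}$. By the renewal theorem on the line \cite[XI.9]{Fe}, the measure $\sum_{n\ge0}\zeta^{*n}$ gives bounded mass to unit intervals. Its translates converge vaguely to $q/c$ times Lebesgue measure at $+\infty$, and to $0$ at $-\infty$. Approximating $\zeta$ in $L^1$ by continuous functions with compact support, we get
\begin{equation}\label{renewal}
\int_y^{y+1}\big|\rho(z)-c^{-1}\one_{\{z>0\}}\big|\,dz\to0\qquad\text{as }|y|\to\infty .
\end{equation}
Suppose that $\beta>0$ and $|k(y)|\le Nx^\beta y^{-1-\beta}$ for $y\ge x/2$. Summing \eqref{renewal} over unit intervals gives
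\begin{equation}\label{signed}
\E_x\int_0^{\tau_{x/2}}k(Y_t)\,dt=\frac1c\int_x^\infty k+N\cdot o(1)\qquad(x\to\infty),
\end{equation}
uniformly in $k$. Here the visits to $(x/2,\infty)$ after time $\tau_{x/2}$ account for at most $CN\psi(x/2)$.

Every wave satisfies $1\ge\int f(U(y))\rho(y-x)\,dy$. Letting $x\to-\infty$ and using \eqref{renewal} gives $\int f(U)\le c$. Since $f'(1)<0$, the function $1-U$ is integrable at $-\infty$.

\begin{prop}\label{osc}
Let $U$ and $\hat U$ be waves with speed $c$, both asymptotic to $B_+x^{-m}$. If $w=U-\hat U$ takes both signs on every half-line $[R,\infty)$, then $w$ is integrable and $\int_\R w=0$.
\end{prop}

\begin{proof}
Put $k=f(U)-f(\hat U)$, $D(x)=\int_x^\infty k$ and
\[
\gamma=\frac{apB_+^{p-1}}c=(m+1)\Big(1-\frac\ell{cB_+}\Big).
\]
By the mean value theorem, $xk(x)=(c\gamma+o(1))\,w(x)$. We have $\gamma\ge m$ because $\Phi_c'(B_+)\le0$. We also have $\gamma<\alpha$, because $\ell>0$ when $\alpha=m+1$.

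Fix $\nu=m/2$ and $\mu\in(\gamma,\alpha]$. In the manner of P\'olya peaks, define
\[
\omega(t)=\min\{t^\mu,t^\nu\},\qquad N(x)=\max_{y\ge1}\,\omega(y/x)|w(y)|>0 .
\]
The maximum is attained because $w=O(x^{-m})$. We have $|w(x)|\le N(x)$ for $x\ge1$. Since $\omega(st)\ge\omega(s)\omega(t)$, we also have
\begin{equation}\label{N}
\omega(t)N(tx)\le N(x).
\end{equation}

\emph{Step 1: an approximate equation.} Stop the martingale $w(Y_t)+\int_0^tk(Y_s)\,ds$ at $\tau_{x/2}$, and apply \eqref{signed} with $\beta=\nu$. Exits into $(x/4,x/2]$ contribute $O(\psi(x/2)N(x))$. The other exits are computed by the compensation formula. We obtain
\begin{equation}\label{approx}
w(x)=\frac{D(x)}c+\Theta(x)+o(N(x)),\qquad\Theta(x)=\int_{-\infty}^{x/4}w(y)P(x,y)\,dy,
\end{equation}
where $P(x,y)=\E_x\int_0^{\tau_{x/2}}\pi(y-Y_t)\,dt$. By \eqref{dens} and \eqref{signed}, for large $x$,
\begin{equation}\label{P}
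P(x,y)\le Cx^{-\alpha}\quad(y\le x/4),\qquad\text{and}\qquad x^\alpha P(x,y)\to\kappa/c\quad\text{for each fixed }y .
\end{equation}

\emph{Step 2: $w=O(x^{-\mu})$.} We prove this first for $\mu<\alpha$ and then for $\mu=\alpha$. Suppose it fails, so that $x^\mu N(x)\to\infty$. If $\mu<\alpha$, then
\[
|\Theta(x)|\le Cx^{-\alpha}\Big(1+x^\mu N(x)\int_1^xy^{-\mu}\,dy\Big)=o(N(x)),
\]
because $\alpha>\max\{\mu,1\}$. If $\mu=\alpha$, the earlier case shows that $w$ is integrable, so again $\Theta(x)=O(x^{-\alpha})=o(N(x))$.

Thus $cw=D+o(N)$ and $xD'=-\gamma D+o(N)$. Integrating and using \eqref{N}, we find
\begin{equation}\label{scale}
w(tx)=t^{-\gamma}w(x)+o(N(x))\qquad\text{uniformly for }t\in[1/2,2].
\end{equation}
Let $y=y(x)$ attain the maximum defining $N(x)$. Then $y^\mu|w(y)|\ge x^\mu N(x)$, so $y\to\infty$ with $x$. By \eqref{N}, $N(y)\le N(x)/\omega(y/x)=|w(y)|$. Applying \eqref{scale} at $y$ gives
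\[
|w(ty)|=(t^{-\gamma}+o(1))\,|w(y)|,\qquad t\in[1/2,2].
\]
If $y\le x/2$, replacing $y$ by $2y$ multiplies $\omega(y/x)|w(y)|$ by $2^{\mu-\gamma}+o(1)$. If $y\ge2x$, replacing $y$ by $y/2$ multiplies it by $2^{\gamma-\nu}+o(1)$. For large $x$, both contradict maximality. So $x/y\in[1/2,2]$, and hence $w(x)\ne0$ for all large $x$. This is contrary to the hypothesis.

\emph{Step 3: the leading term.} Take $\mu=\alpha$. By Step 2, $w$ is integrable, $N(x)=O(x^{-\alpha})$, and $d(x)=x^\alpha D(x)$ is bounded for large $x$. From \eqref{approx}, \eqref{P} and dominated convergence,
\[
cx^\alpha w(x)=d(x)+\kappa\int_\R w+o(1),\qquad xd'(x)=(\alpha-\gamma)\,d(x)-\gamma\kappa\int_\R w+o(1).
\]
Since $\alpha>\gamma$, a bounded solution of the second equation tends to $\frac{\gamma\kappa}{\alpha-\gamma}\int w$. Therefore
\[
cx^\alpha w(x)\to\frac{\alpha\kappa}{\alpha-\gamma}\int_\R w .
\]
As $w$ has arbitrarily large zeros, $\int w=0$.
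\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{power}}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{fast} gives $1)\iff3)$, and uniqueness follows from Proposition \ref{rigid}. Lemma \ref{basic}(i) gives $2)\Longrightarrow3)$.

Assume $3)$. Applying \eqref{key} to the subsolution $U$ and the supersolution $0$, we get
\begin{equation}\label{top}
U(x)\le\frac{\psi(x-z)}{1-J(z)}\qquad\text{for all large }z .
\end{equation}
Translates of $\psi$ are comparable by Lemma \ref{basic}(ii), so this is the upper bound in $2)$.

For the lower bound, translate $U$ so that $J(0)\le1/2$, and put $V=g(U)$. By \eqref{g}, $\exp\big(rt-\int_0^tV(Y_s)\,ds\big)U(Y_t)$ is a nonnegative supermartingale. The Markov property and Lemma \ref{pert}(i) give, for $x>0$,
\[
U(x)\ge U(0)\,\E_x\Big[e^{r\tau_0}\Big(1-\int_0^{\tau_0}V(Y_s)\,ds\Big);\tau_0<\infty\Big]=U(0)\big(\psi-\G(V\psi)\big)(x)\ge\tfrac12U(0)\psi(x).
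\]
This proves $2)$.

If $r=0$, then also $U(x)\ge U(-z)\psi(x+z)$ by \eqref{lower}. Suppose $\psi(x+1)\sim\psi(x)$. Letting $x\to\infty$ and then $z\to\infty$ in this bound and in \eqref{top} gives $U\sim\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
The limits are given by Lemma \ref{limit} and Proposition \ref{root}. Assume \eqref{dens}, and let $U$ and $\hat U$ be waves with speed $c$ that are not translates of each other. By Proposition \ref{rigid}, neither is steep. So both are asymptotic to $B_+x^{-m}$.

Put $w_h=U-\hat U_h$. The sets $\{h\colon w_h\le0\}$ and $\{h\colon w_h\ge0\}$ are closed and disjoint, and neither is all of $\R$. Hence $w_h$ takes both signs for all $h$ in some open interval.

Fix such an $h$. If $w_h\le0$ on some half-line $[R,\infty)$, then Lemma \ref{slide} gives $w_h\le0$ on $\R$, which is false. Exchanging the two waves excludes $w_h\ge0$ on $[R,\infty)$. So Proposition \ref{osc} gives $\int w_h=0$ throughout the interval. This is impossible, because $\int(w_h-w_{h'})=h'-h$.
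\end{proof}

Finally, the sufficient condition for {\bf (H)} in Remark \ref{rem} is Lemma \ref{ruin} with $\beta=p-1$. In Corollary \ref{frac}, existence for $c\ge c^*$ is due to \cite{GH,FQ,BPQ}, and Theorem \ref{power} applies with $a=1$ and $\alpha=2s$. If $p=p_s$, then $\ell=K_s$. If $p>p_s$, then $\ell=0$ and $B_+=(cm)^m$. In that case also $\int_1^\infty I^{p-1}<\infty$, so Theorem \ref{main} and \eqref{ver} give $U_{c^*}(x)\sim K_sx^{1-2s}/c^*$.

\end{document}
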